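# Equivariant Floer cohomology without invariant Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hendricks, Lipshitz and Sarkar defined equivariant Floer cohomology for a Lie group $G$ preserving two Lagrangians, and proved that it is invariant under equivariant Hamiltonian isotopies. For closed connected Lagrangians, we show that $G$ need only preserve their Hamiltonian isotopy classes, that the result depends only on those classes, and that their hypothesis on twisted Maslov indices is unnecessary. Over an arbitrary ring, we find the exact obstruction to an equivariant structure and classify such structures. As an application, we prove their conjecture that $G$-equivariant symplectic Khovanov homology is a link invariant for every $G\subset O(2)$ and every coefficient ring.

## 1. Introduction

### 1.1 Previous results

Let a Lie group $G$ act by symplectomorphisms on a connected symplectic manifold $(M,\omega)$. The main theorem of [HLS] assumes that $G$ preserves Lagrangians $L_0,L_1$, and that:

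* **(H1)** area and Maslov index vanish on every loop of paths from $L_0$ to $L_1$;
* **(H2)** $M$ is closed, or convex at infinity for an invariant almost complex structure defined outside an invariant compact set $Z$;
* **(H3)** $G$ is compact, or every $G$-twisted loop of paths has Maslov index zero.

It produces an $H^*(BG;R)$-module, which we denote $HF_G^{\rm HLS}(L_0,L_1)$. Here $R=\mathbb F_2$, or $R$ is any ring if suitable orientations are given. The module is invariant under equivariant Hamiltonian isotopies. Over a field, it is the limit of a spectral sequence starting from $H^*(BG;HF^*(L_0,L_1))$.

Later constructions treat monotone Lagrangians [C], toric manifolds [X] and Liouville sectors [EW]. All require invariant Lagrangians, and the invariance theorems in [HLS], [X] and [SC] require equivariant isotopies. For finite groups over $\mathbb F_2$, invariance under a non-equivariant isotopy between invariant Lagrangians is proved under additional hypotheses in [HLS1, §3]. Coherent group actions on Fukaya categories were constructed by Savelyev [Sa] and Oh–Tanaka [OT].

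Equivariant symplectic Khovanov homology is known to be a link invariant for dihedral $2$-groups over $\mathbb F_2$ [HLS1, HLS2]. The general case is conjectured in [HLS, §4.4]. The circle-equivariant theory is still described as only partially defined in [AHM, §1].

### 1.2 New results

Throughout, (H2) holds and all Lagrangians are closed and connected. They and their isotopies lie in the interior of $Z$, where $Z=M$ if $M$ is closed. For compact $G$, one may enlarge $Z$ at will.

**Theorem 1.** *Let $G$ be any Lie group. Suppose that $L_0,L_1$ satisfy (H1), and that $gL_i$ is Hamiltonian isotopic to $L_i$ for all $g\in G$. There is a graded $H^*(BG;\mathbb F_2)$-module $HF_G(L_0,L_1)$ with the following properties.*

1. *It depends only on the ordinary Hamiltonian isotopy classes of $L_0$ and $L_1$.*
2. *There is a spectral sequence $H^p(BG;HF^q(L_0,L_1))\Rightarrow HF_G^{p+q}(L_0,L_1)$.*
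3. *If the $L_i$ are invariant and (H3) holds, it is isomorphic to $HF_G^{\rm HLS}(L_0,L_1)$.*

As in [HLS], the grading is defined up to a shift on each $G$-orbit of components of the path space. If $G$ is connected and its action is Hamiltonian, the hypothesis on $gL_i$ is automatic. In that case **every** pair satisfying (H1) has an equivariant Floer cohomology.

For other coefficients we use *branes*, meaning graded Lagrangians with Pin structures. We then assume that the action lifts to the Maslov covering used to define gradings. An invariant squared phase map, as in [HLS, §3.4], provides such a lift. Let $R$ be a commutative ring. We work in either of two settings.

* **(A)** $L_0,L_1$ satisfy (H1). The *objects of type $i$* are the Lagrangians Hamiltonian isotopic to $L_i$, and objects of the same type are *isomorphic*. Either $R=\mathbb F_2$, or the objects and isotopies carry brane structures. We consider only pairs of nondecreasing type.
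* **(E)** $M$ is exact. The *objects* are the exact branes, and *isomorphic* means isomorphic in the cohomological Fukaya category over $R$.

An object $L$ is *stable* if every $gL$ is an object isomorphic to $L$. For a cocycle $b$ representing a class in $H^2(BG;R^\times)$, §3 defines $b$-twisted equivariant structures on stable objects, or *$b$-structures*.

**Theorem 2.** *The following hold in both settings.*

* **(a)** *A stable object has a class $o(L)\in H^2(BG;R^\times)$. It has a $b$-structure if and only if $[b]=o(L)$. The isomorphism classes of $b$-structures then form a torsor over $\operatorname{Hom}(\pi_0G,R^\times)$.*
* **(b)** *Two objects with $b$-structures have a graded $H^*(BG;R)$-module $HF_G(\mathbf L_0,\mathbf L_1)$. There are associative compositions and a spectral sequence*
$$H^p(BG;HF^q(L_0,L_1;R))\Rightarrow HF^{p+q}_G(\mathbf L_0,\mathbf L_1).$$
* **(c)** *Non-equivariant isomorphisms of objects preserve $o(L)$, transport $b$-structures, and induce isomorphisms of these modules.*
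* **(d)** *Let $L_0,L_1$ be invariant branes, with invariant gradings and an isomorphism $\iota$ of pin profiles as in [HLS, §3.4]. Then $HF_G^{\rm HLS}(L_0,L_1)\cong HF_G(\mathbf L_0,\mathbf L_1)$ for suitable structures. Multiplying $\iota$ by a character $\pi_0G\to\{\pm1\}$ corresponds to twisting one structure by that character.*

For a bridge diagram $\mathcal D$, the definition of $Kh^G_{\rm symp}(\mathcal D;R)$ in [HLS] uses an isomorphism $\iota$ for $O(2)$. There are two choices, differing by the character $\det$, and [HLS] does not single one out. The choice has no effect if $G\subset SO(2)$ or $2=0$ in $R$.

**Theorem 3.** *Let $\mathcal D,\mathcal D'$ be bridge diagrams of the same link. For each choice of $\iota$ for $\mathcal D$ there is a choice for $\mathcal D'$ such that, for every subgroup $G\subset O(2)$ and every $R$,*
$$Kh^G_{\rm symp}(\mathcal D;R)\cong Kh^G_{\rm symp}(\mathcal D';R)$$
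*as relatively graded $H^*(BG;R)$-modules.*

We do not treat noncompact or monotone Lagrangians.

**Method.** The group $HF^*(L,L)=H^*(L;R)$ vanishes in negative degrees and equals $R$ in degree zero. This kills all higher obstructions to equivariance. The principle is familiar from gluing in derived categories [BBD], and Seidel proved an algebraic equivariance result in a similar spirit [Se2]. We apply it to Fukaya categories over simplices, following [Sa, OT], using twisting cochains as in [TT].

Our analytic input is the standard transversality, compactness, gluing and orientation theory for perturbed polygons with exact moving boundary conditions [Se, §§8–12]. We use the conventions of [Se], but write inputs from left to right. Thus the cohomological product is $x\cdot y=(-1)^{|x|}\mu^2(x,y)$.

## 2. Fukaya categories over simplices

### 2.1 Degrees and energy

We shall count polygons whose boundary conditions are stable objects moved by paths in $G$. In setting (E), these isotopies are exact, and the usual index formula and energy bound apply. In setting (A), we need the following lemma. Its use of loops of Lagrangians is a version of the relative Seidel morphism; compare [HLL].

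A *graded component* for $(K,K')$ is a component of the space of paths from $K$ to $K'$, on whose loops area and Maslov index vanish, together with an absolute lift of its relative grading. Exact isotopies transport graded components and identify their Floer groups.

**Lemma 2.1.** *In setting (A), let $L_0,L_1$ be stable. Area and Maslov index vanish on $\pi_2(M,K)$ for every object $K$, and paths in $G$ move objects by exact isotopies. One can select graded components, invariantly under $G$ and exact isotopy, so that:*

1. *for objects of different types, the unselected components have zero Floer cohomology;*
2. *for objects of the same type, the selected Floer cohomology is $H^*(K;R)$;*
3. *a polygon with exact moving boundary conditions, nondecreasing types and selected inputs has selected output. Its index is the output degree minus the input degrees. Its area is bounded in terms of its corners and the Hamiltonians of the boundary isotopies.*

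*Proof.* Condition (H1) is preserved by Hamiltonian isotopy. Attaching a disc to a constant loop of paths gives the assertion about $\pi_2(M,K)$.

Let $\xi\in\mathfrak g$ and let $c$ be a loop in $K$. The cylinder $\exp(s\xi)c$, $0\le s\le t$, has area $t\int_c\iota_\xi\omega$. Following it by a Hamiltonian isotopy back to $K$ adds no area. So this number lies in the countable group $\omega(H_2(M,K;\mathbb Z))$ for every $t$, and must vanish. This proves exactness.

Let $\mathfrak o_K$ be the component of constant paths for $(K,K)$, graded so that its Floer cohomology is $H^*(K)$. For a small perturbation, no other component contains a generator. Transport around an exact loop of Lagrangians based at $K$ must therefore return $\mathfrak o_K$, with its grading. Equivalently, there is a disc of Maslov index zero having that loop as its boundary condition. Boundary connected sum with this disc shows that the loop acts trivially on every graded component of every pair involving $K$. Hence transport is independent of the isotopy.

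For objects of the same type, select the transport of $\mathfrak o_K$. For branes of different types, select all components. In the remaining case, select the components with nonzero Floer cohomology over $\mathbb F_2$. The group $G$ permutes these. An element preserving one of them cannot shift its grading, because its Floer cohomology is nonzero and finite-dimensional. So the gradings can be chosen invariantly. This argument replaces (H3).

For (3), each input between objects of the same type bounds a half-plane with exact moving boundary condition, whose index is the degree of that input. Glue these half-planes to the polygon. If all types agree, we obtain a half-plane bounding the output. Otherwise we obtain a strip joining the remaining input to the output. This proves the claims about selection and index.

Finally, take two polygons with the same corners and boundary conditions, and cap them in the same way. After straightening the boundary conditions by Hamiltonian isotopies, they differ by a loop of paths in a selected component. That loop has zero area, which gives the area bound. ∎

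From now on, Floer complexes in setting (A) contain only selected generators.

### 2.2 The categories

Let $W=\overline W G_\bullet$, where $G_n=C^\infty(\Delta^n,G)$. This is a one-vertex Kan complex modelling $BG$ [May, §21]. Its twisting function defines the universal bundle: each $n$-simplex $\sigma$ carries a smooth principal bundle $P_\sigma\to\Delta^n$, compatibly with faces. Fix a point $p$ in the fibre over the vertex. We treat degenerate simplices as ordinary simplices.

For each edge $e$, choose a section $\theta_e$ of $P_e$ with $\theta_e(0)=p$. Define $g_e\in G$ by $\theta_e(1)g_e=p$. Within a simplex $\sigma$, write $\theta_{ij},g_{ij}$ for the data of its edge $\sigma_{ij}$. Put $\theta_{ii}=p$ and $g_{ii}=1$.

Fix a collection of stable objects. We define an $A_\infty$-category $\mathcal F(\sigma)$ with objects $(i,K)$, where $0\le i\le n$ and $K$ is in the collection. Set
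$$\hom((i,K),(j,K'))=CF^*(K,g_{ij}K';R)\qquad(i\le j),$$
using a regular Floer datum that depends only on the edge or vertex and on $K,K'$. Morphism spaces are zero if $i>j$ or if the type decreases.

Take labels $(v_0,K_0),\dots,(v_d,K_d)$ with $v_0\le\dots\le v_d$ and $d\ge2$. Consider the universal family of discs $S$ with $d$ inputs and one output. Choose strip-like ends and the following data, smoothly in the family.

1. A map $f$ from $S$ to the face spanned by the $v_k$. It sends $\partial_kS$ to $v_k$, and equals $(1-t)v_j+tv_k$ on an end between $\partial_jS$ and $\partial_kS$.
2. A *framing*: a section $\theta$ of $f^*P_\sigma$ which on each end equals $\theta_{v_jv_k}(t)h^{-1}$, for a constant $h\in G$ depending on the end.
3. A Hamiltonian $1$-form $Q$ supported in $Z$, and compatible almost complex structures $J$ that are standard outside $Z$. On each end, these equal the translate by $h$ of the chosen Floer datum.

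Define $\gamma:\partial S\to G$ by $\theta\gamma=p$. Its two values on an end are $h$ and $hg_{v_jv_k}$. We count rigid solutions of
$$(du-X_Q)^{0,1}=0,\qquad u(z)\in\gamma(z)K_k\quad(z\in\partial_kS), \tag{1}$$
asymptotic to the $h$-translates of generators. Brane structures are transported by $\gamma$. Multiplying $\theta$ by a constant, and translating $(Q,J,u)$ accordingly, does not change the count. We identify data related in this way, so that data can be glued along ends.

Make these choices by induction on $d$, depending only on the labels and the face they span. Near the boundary of the moduli space, require the ends, $f$ and $\theta$ to be obtained by gluing. Require $(Q,J)$ to be consistent in the sense of [Se, (9i)].

Each inductive step is possible. The map $f$ extends because its target is convex. Framings exist because $S$ and each of its ends are contractible. Two framings differ by a map $S\to G$ that is constant on each end. Modulo constants, these are the based maps from a contractible space to $G$, so they form a contractible space. Hence $\theta$ extends. Finally, $(Q,J)$ extends and can be made regular by perturbation in the thick part [Se, (9k)].

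Consistency makes the curvature and boundary terms in the energy identity uniformly bounded over each moduli space of discs. Thus §2.1 and (H2) give compactness without bubbling. The counts define operations $\mu^d$ satisfying the $A_\infty$-relations. Each face of $\sigma$ gives a full subcategory of $\mathcal F(\sigma)$.

**Twisting.** Let $b\in Z^2(W;R^\times)$. On $\sigma$, choose units $\epsilon_{ij}$ with $\epsilon_{ii}=1$ and $b(\sigma_{ijk})=\epsilon_{ij}\epsilon_{jk}/\epsilon_{ik}$. Multiply $\mu^d$ by
$$\epsilon_{v_0v_d}\big/\big(\epsilon_{v_0v_1}\cdots\epsilon_{v_{d-1}v_d}\big). \tag{2}$$
This preserves the $A_\infty$-relations. The factor is independent of $\epsilon$, since $\epsilon$ is unique up to a coboundary. We obtain categories $\mathcal F^b(\sigma)$, again compatible with faces.

Call a class in $HF^0(K,g_{ij}K')$ *invertible* if it is an isomorphism for the ordinary Floer product.

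**Lemma 2.2.** *In $H\mathcal F^b(\sigma)$, multiplication by an invertible class is bijective, and products of invertible classes are invertible. If $K\cong K'$ and $i\le j$, then $H^*\hom((i,K),(j,K'))$ vanishes in negative degrees. In degree zero it is free of rank one, and its generators are the invertible classes.*

*Proof.* Deform the framing on a triangle labelled $i,j,k$ until $\gamma=1$ on $\partial_0S$ and $\gamma=g_{ij}$ on $\partial_1S$. On $\partial_2S$, arrange that $\gamma=g_{ij}g_{jk}$ except near the output, where it follows a path to $g_{ik}$. By homotopy and gluing, the product is the ordinary Floer product followed by a continuation isomorphism, up to the unit (2). The remaining statements follow from $g_{ij}K'\cong K$ and $HF^*(K,K)\cong H^*(K;R)$. ∎

## 3. Equivariant objects

### 3.1 Definition and spectral sequence

Let $\Lambda_n$ be the differential graded algebra with basis the faces $\tau$ of $\Delta^n$, in degree $|\tau|=\dim\tau$. The product $\tau\tau'$ is concatenation if the last vertex of $\tau$ is the first vertex of $\tau'$, and is zero otherwise. The differential is
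$$d\tau=\sum_{d_k\tau'=\tau,\ \ 0<k<|\tau'|}(-1)^k\tau'.$$
Set
$$\mathcal C^k(L,L')=\prod_{\sigma\in W}\hom^{k-|\sigma|}_{\mathcal F^b(\sigma)}\big((0,L),(|\sigma|,L')\big).$$
On a simplex $\sigma$, regard an element $x$ as $\sum_\tau\tau\otimes x(\sigma_\tau)$. Define
$$\begin{aligned}\mu^1(\tau\otimes x)&=d\tau\otimes x+(-1)^{|\tau|}\tau\otimes\mu^1x,\\ \mu^d(\tau_1\otimes x_1,\dots,\tau_d\otimes x_d)&=(-1)^{\dagger}\,\tau_1\cdots\tau_d\otimes\mu^d(x_1,\dots,x_d)\quad(d\ge2),\end{aligned}\tag{3}$$
where $\dagger=\sum_i|\tau_i|+\sum_{i<j}(|x_i|-1)|\tau_j|$. These are the tensor product formulas for a differential graded algebra and an $A_\infty$-category. They commute with restriction to faces, so $\mathcal C$ is an $A_\infty$-category.

**Definition.** A *$b$-structure* $\mathbf L=(L,a)$ is an element $a\in\mathcal C^1(L,L)$ that vanishes on vertices, represents an invertible class on every edge, and satisfies
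$$\sum_{d\ge1}\mu^d(a,\dots,a)=0. \tag{4}$$
We define $HF_G(\mathbf L,\mathbf L')$ as the cohomology of $\mathcal C(L,L')$ with differential
$$Dx=\sum\mu(a,\dots,a,x,a',\dots,a').$$

These sums are finite on each simplex. Inserting the elements $a$ into all the operations gives an $A_\infty$-category, as for twisted complexes [Se, (3l)]. In particular, the groups $HF_G$ have associative compositions.

Put $\bar a_e=-[a(e)]$. On a $2$-simplex, (3) and (4) give
$$\bar a_{01}\cdot\bar a_{12}=\bar a_{02}. \tag{5}$$

**Lemma 3.1.** *Filtering by simplex dimension gives a convergent multiplicative spectral sequence with $E_2^{pq}=H^p(W;\mathcal H^q)$. Here $\mathcal H^q$ is a local system with fibre $HF^q(L,L';R)$.*

*Proof.* We have $E_1^{pq}=\prod_{|\sigma|=p}H^q\hom((0,L),(p,L'))$. For a $(p+1)$-simplex, (3) gives
$$(d_1x)(\sigma)=\bar a_{01}\cdot x(d_0\sigma)+\sum_{i=1}^{p}(-1)^ix(d_i\sigma)+(-1)^{p+1}x(d_{p+1}\sigma)\cdot\bar a'_{p,p+1}.$$
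By (5) and Lemma 2.2, this is the simplicial coboundary for a local system. The filtration is complete, and $E_1$ has finitely many nonzero rows, so the spectral sequence converges. Composition respects the filtration and induces the cup product. ∎

In particular, a filtered map inducing an isomorphism of the local systems induces an isomorphism on $HF_G$.

Suppose that $HF^q(L,L')=0$ for $q<0$. The bottom row then gives *edge maps*
$$H^k(W;\mathcal H^0)\longrightarrow HF_G^k(\mathbf L,\mathbf L'), \tag{6}$$
which respect products and are bijective for $k=0$.

For $\mathbf L=\mathbf L'$, the unit trivializes $\mathcal H^0$. So (6) is a ring homomorphism from $H^*(BG;R)$. Right multiplication by its image defines the module structure on $HF_G(\,\cdot\,,\mathbf L)$. The image of $1$ is idempotent and acts bijectively by Lemma 3.1, so it acts as the identity.

### 3.2 Existence, classification and invariance

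**Proof of Theorem 2(a).** Choose an invertible class $\bar a_e\in HF^0(L,g_eL)$ for every edge. In the untwisted category, Lemma 2.2 gives units $o(\sigma)$ with
$$\bar a_{01}\cdot\bar a_{12}=o(\sigma)\,\bar a_{02}.$$
Associativity on $3$-simplices shows that $o$ is a cocycle. Rescaling the $\bar a_e$ changes it by an arbitrary coboundary. Let $o(L)$ be its class. In $\mathcal F^b$ the corresponding cocycle is $o/b$. So (5) can be solved exactly when $[b]=o(L)$.

Given a solution of (5), choose cocycles $a(e)$ representing $-\bar a_e$. Let $n\ge2$, and suppose that $a$ is defined and satisfies (4) on simplices of dimension less than $n$. Extend it by zero, and let $O$ be the left side of (4). The $A_\infty$-relations give
$$\sum\mu(a,\dots,a,O,a,\dots,a)=0.$$
On an $n$-simplex, this says that $O(\sigma)$ is a $\mu^1$-cocycle, of degree $2-n$. It is exact, by (5) if $n=2$ and by Lemma 2.2 if $n>2$. Choose $a(\sigma)$ with $(-1)^n\mu^1a(\sigma)=-O(\sigma)$. This proves existence by induction.

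For two structures $\mathbf L,\mathbf L'$ on $L$, the local system $\mathcal H^0$ has rank one. By (6), they are isomorphic exactly when it is trivial. For a cocycle $\chi\in Z^1(W;R^\times)$, the rescaling $x(\sigma)\mapsto\chi(\sigma_{0,|\sigma|})x(\sigma)$, with factor $1$ on vertices, is a strict automorphism of $\mathcal C$. Applying it to $a'$ defines the twist of $\mathbf L'$ by $\chi$, and tensors $\mathcal H^0$ with the corresponding rank-one system. So the isomorphism classes form a torsor over $H^1(W;R^\times)=\operatorname{Hom}(\pi_0G,R^\times)$. ∎

**Lemma 3.2.** *Suppose that $L_1,L_2$ admit $b$-structures, that $HF^{<0}(L_1,L_2)=0$, and that $HF^0(L_1,L_2)$ is free on one generator $\alpha$. For each $\mathbf L_1$ there is an $\mathbf L_2$ for which $\alpha$ lifts to a class $u\in HF^0_G(\mathbf L_1,\mathbf L_2)$. Composition with $u$, on either side, is $H^*(BG;R)$-linear and induces multiplication by $\alpha$ on the fibres of the local systems.*

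*Proof.* Twist $\mathbf L_2$ to make $\mathcal H^0$ trivial, and apply (6). For $c\in H^*(BG;R)$, both $c\cdot u$ and $u\cdot c$ are the image of $c\alpha$ under (6). Linearity follows by associativity. The last assertion is the multiplicativity in Lemma 3.1. ∎

**Proof of Theorem 2(b) and (c).** Part (b) was proved in §3.1. If $\alpha:L\to L'$ is an isomorphism, define $\bar a'_e$ by $\alpha\cdot\bar a'_e=\bar a_e\cdot\alpha$. The resulting obstruction cocycles agree, so $o(L)=o(L')$. Lemmas 3.2 and 3.1 now give (c). ∎

**Independence of choices.** The construction also applies over $W\times\Delta^1$. Two sets of choices on its ends extend over the whole prism, by the induction in §2.2. Two cohomologous cocycles $b$ also extend. Restriction to either end identifies the obstruction classes, and is bijective on isomorphism classes of structures by (a). It is an isomorphism on $HF_G$ by Lemma 3.1. So the theory is independent of the choices up to isomorphism.

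Since $\mathbb F_2^\times$ is trivial, this also proves parts (1) and (2) of Theorem 1.

## 4. Comparison with the simplicial construction

Let $L_0,L_1$ be invariant. We enlarge $\mathcal F^b(\sigma)$ so that the complex of [HLS] becomes a morphism complex.

### 4.1 The enlarged category

Add objects $\flat_i$ and $\sharp_i$ for $0\le i\le n$, representing $L_0$ and $L_1$. The new morphism spaces are, for $i\le j$,
$$\begin{gathered}\hom(\flat_i,(j,K))=CF(L_0,g_{ij}K),\qquad\hom((i,K),\sharp_j)=CF(K,L_1),\\ \hom(\flat_i,\sharp_j)=CF(L_0,L_1),\qquad\hom(\sharp_i,\sharp_j)=R\cdot1,\end{gathered}$$
together with $\hom(\flat_i,\flat_j)=Re_{ij}$, in degree zero, for $i<j$. The $\sharp_j$ are copies of one object with strict unit $1$. The only nonzero operation on the $e_{ij}$ alone is $\mu^2(e_{ij},e_{jk})=e_{ik}$.

For $k\ge1$, define
$$\mu^{m+k}(e_{v_0v_1},\dots,e_{v_{m-1}v_m},x_1,\dots,x_k)$$
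using discs with $k$ inputs and $m$ ordered marked points on the first boundary component. These points may collide with each other without bubbling. Compare the forgotten marked points of [Ga].

Choose data as in §2.2, with these changes:

* A boundary component labelled $\flat$ or $\sharp$ has the fixed boundary condition $L_0$ or $L_1$. The map $f$ need not be constant on it.
* An end adjacent to a $\sharp$-boundary is mapped by $f$ to the vertex labelling its other side.
* Where two marked points collide, the data are those for the sequence with the intervening vertex deleted. Near this facet, extend $f$ and $\theta$ along a collar.

The same induction produces consistent regular data. The interior of the parameter space is that of the associahedron for $m+k$ inputs. Its collision facets correspond to $\mu^2(e,e)$, and its other facets to broken discs. So the $A_\infty$-relations hold. The signs are those of [Se], with each marked point counted as an input of degree zero.

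**Pin structures.** In the brane case, we must identify $hL_i$ with $L_i$ at each end adjacent to a $\flat$- or $\sharp$-boundary. The isomorphism $\iota$ gives a central extension $\widetilde G$ of $G$ by $\{\pm1\}$ acting on both Pin structures. Acting by $-1$ on one brane reverses an orientation line [HLS, §3.4]; such profiles go back to [CH].

Choose lifts $\tilde g_e\in\widetilde G$ of all the $g_e$. On a simplex $\sigma$, lift $P_\sigma$ to a $\widetilde G$-bundle, and lift $p$ to a point $\tilde p_i$ at each vertex. Lifting $\theta_{ij}$ from $\tilde p_i$ gives a lift $\epsilon_{ij}\tilde g_{ij}$ of $g_{ij}$, with $\epsilon_{ij}=\pm1$. Then $b(\sigma_{ijk})=\epsilon_{ij}\epsilon_{jk}/\epsilon_{ik}$ is a well-defined cocycle on $W$.

Lifting a framing lifts its constants $h$, which provides the required identifications. The choice of lifted framing is irrelevant, because each boundary component has two ends. As in (2), multiply the count by the $\epsilon$ of the output and divide by those of the Floer inputs.

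The result is independent of the $\tilde p_i$. Indeed, negating $\tilde p_i$ contributes one sign to the count for each $\flat$- or $\sharp$-side of an end lying over $i$. It contributes one sign to the $\epsilon$-factor for every side of an end lying over $i$. The remaining signs come in pairs, since each ordinary boundary component lies over one vertex and has two ends. So the operations are compatible with faces and extend $\mathcal F^b$.

### 4.2 The comparison map

The values $a(e)=-e_{01}$ and $a(e)=-1$ on edges, extended by zero, solve (4) for $\flat$ and $\sharp$ respectively. Lemma 2.2 persists with the same proof, and multiplication by $e_{ij}$ on a Floer group is a continuation isomorphism. So Lemma 3.1 applies to the new Floer morphism complexes. Also, $\mathcal C(\sharp,\sharp)=C^*(W;R)$.

Transport the classes $e_{ij}$ and $1$ through the identity isomorphisms of $L_0$ and $L_1$. This solves (5), and so gives $b$-structures $\mathbf L_0,\mathbf L_1$. By (6), the identities lift to
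$$u_0\in H^0\mathcal C(\flat,\mathbf L_0),\qquad u_1\in H^0\mathcal C(\mathbf L_1,\sharp).$$
As in Lemma 3.2, the map $x\mapsto u_0\cdot x\cdot u_1$ is a module isomorphism
$$HF_G(\mathbf L_0,\mathbf L_1)\cong H^*\mathcal C(\flat,\sharp). \tag{7}$$

It remains to identify the right side. By (3), its differential on an $n$-simplex is
$$(Dy)(\sigma)=\sum_{i=1}^n(-1)^iy(d_i\sigma)+\sum_{m=0}^n(-1)^{(m+1)(n-m)}T_m(\sigma_{0\dots m})\,y(\sigma_{m\dots n}), \tag{8}$$
where $T_m=(-1)^{\binom m2}\mu^{m+1}(e,\dots,e,\cdot)$.

**The base.** For $m\ge1$, the map $T_m$ counts strips with $m$ marked points. Their successive distances $\ell_i$ parametrize the cube $[0,\infty]^{m-1}$. Normalize $h=1$ at the output. The value of $h$ at the input is a smooth map $h_\sigma$ from the cube to $G$, and
$$h_\sigma|_{\ell_i=0}=h_{d_i\sigma},\qquad h_\sigma|_{\ell_i=\infty}=h_{\sigma_{0\dots i}}h_{\sigma_{i\dots m}}.$$
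These are the defining relations of the smooth nerve $\mathscr NBG$ of [HLS, §2.7]. We obtain a semi-simplicial map $\beta:W\to\mathscr NBG$.

This map is a weak equivalence. To see this, choose constant framings on totally degenerate simplices. Represent a class in $\pi_mW$ by a simplex $\sigma$ with totally degenerate boundary. The paths $f(\cdot,0)$ sweep out $(\Delta^m,\partial\Delta^m)$ with degree $\pm1$. This follows by induction, since only the facet $\ell_1=0$ meets the interior of the face $d_1\Delta^m$. The framing lifts this family to the universal bundle. Thus $[h_\sigma]$ is, up to inversion, the image of $[\sigma]$ under the connecting isomorphism $\pi_mW\to\pi_{m-1}G$. It also represents $\beta_*[\sigma]$ in $\pi_m\mathscr NBG=\pi_{m-1}G$.

**The equations.** The strips $v$ in [HLS] have moving boundary condition $\phi^1_{H_s}(L_0)$. The substitution $u(s,t)=\phi_{H_s}^{t-1}v(s,t)$ turns their equation into one of ours. Pulling back their data along $\beta$ therefore gives another coherent generic choice on our cubes of strips. The two choices extend over $W\times\Delta^1$, by the construction in [HLS, §§3.5–3.7]. The filtration argument of Lemma 3.1 shows that they give isomorphic modules. So we may use their data in (8).

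**The signs.** Let $F$ be the diagram of [HLS]. Dualize its fat homotopy colimit, and rescale the component on an $n$-simplex by $(-1)^{\binom{n+1}2}$. The differential takes the form (8), with $T'_0=\partial^*$ and $T'_m=-(-1)^{\binom{m+1}2}F^*$.

Both constructions identify orientation lines by letting one lift of $h_\sigma$ act on both branes. Hence $T_m=\rho_m(q)T_m'$ on inputs of degree $q$, where the signs $\rho_m(q)$ depend only on conventions. In both cases, $D^2=0$ is the oriented boundary formula for the same moduli spaces. Comparing facets gives
$$\rho_{m-1}(q)=\rho_i(q+1-m+i)\,\rho_{m-i}(q)\qquad(m\ge2,\ 0\le i\le m).$$
Rescale generators according to degree so that $\rho_0=1$. Then $i=0$ gives $\rho_m=\rho_1$ for all $m\ge1$, and $(m,i)=(2,1)$ gives $\rho_1=1$. So the complexes agree.

Both module structures are cup product on the back face, up to the Koszul sign exchanging left and right modules. Pullback along $\beta$ is an isomorphism by the spectral sequence. The fat homotopy colimit computes $HF_G^{\rm HLS}$ by [HLS, §2.9]. The components discarded in Lemma 2.1 form a summand with zero $E_1$-page.

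Finally, multiplying $\iota$ by $\chi$ multiplies $T_m$ by $\chi(h_\sigma)$, which is the effect of twisting $\flat$ by $\chi$. Together with (7), this proves Theorem 1(3) and Theorem 2(d). ∎

## 5. Symplectic Khovanov homology

### 5.1 Setup and non-equivariant input

Let $p$ be a polynomial with $2n$ simple roots, and let $S_p=\{u^2+v^2+p(z)=0\}$. Let $\mathcal Y_n\subset\operatorname{Hilb}^n(S_p)$ consist of the subschemes whose projection to the $z$-line has length $n$. It is a simply connected smooth affine variety [SS, Ma], on which $O(2)$ acts through $(u,v)$.

An arc $\zeta$ between roots defines a sphere
$$\Sigma_\zeta=\{z\in\zeta,\ (u,v)\in\sqrt{-p(z)}\,\mathbb R^2\}\subset S_p.$$
A matching $A$ of the roots by disjoint arcs defines $K_A=\prod_{\zeta\in A}\Sigma_\zeta\subset\mathcal Y_n$. A Kähler form is *adapted* if it is exact, invariant, and makes the finitely many $K_A$ under consideration Lagrangian.

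By [HLS, §4.4], adapted forms exist, and the $K_A$ have invariant gradings and isomorphic pin profiles. For a bridge diagram $(A,B)$, one sets $Kh^G_{\rm symp}=HF_G^{\rm HLS}(K_A,K_B)$.

We use three known non-equivariant facts.

**(K1)** Bridge diagrams of the same link are related by isotopies, handleslides, stabilizations and their inverses [W; HLS1, §7]. To stabilize, take a short segment $\zeta$ in the interior of an arc of $B$, disjoint from $A$. Replace $(A,B)$ by $(A^+,B')$, where $A^+=A\cup\zeta$ and $B'=B\setminus\operatorname{int}\zeta$. A stabilization in an arc of $A$ reduces to this kind by sliding it to an endpoint.

**(K2)** A handleslide of $A$ changes $K_A$ by a Hamiltonian isotopy. The group $HF(K_A,K_B;\mathbb Z)$ is a link invariant up to shift [SS; Ma; W].

**(K3)** In the notation of (K1), let $B^+$ consist of $\zeta$ together with $B$ pushed off $\zeta$. Let $B''$ be the image of $B'$ under the appropriate half-twist about $\zeta$. Over any field, there is a homogeneous class $\alpha\in HF(K_{B^+},K_{B'})$ such that, for every matching $E$, there is an exact triangle
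$$HF(K_E,K_{B^+})\xrightarrow{\ \cdot\alpha\ }HF(K_E,K_{B'})\to HF(K_E,K_{B''})\to\cdots.$$
This is [AS, Proposition 7.4], in the form of [HLS2, Theorem 3.2]. The characteristic-zero assumption in [AS] is needed for formality, not for this triangle.

All maps below are constructed for $O(2)$ over $\mathbb Z$, simplex by simplex. They therefore pull back along $BG\to BO(2)$ and extend to any $R$. An *equivalence* is a zigzag of such maps that induce isomorphisms on ordinary integral Floer cohomology. Ordinary Floer complexes are finite and free. So, by Lemma 3.1, an equivalence induces module isomorphisms for every $G$ and $R$.

### 5.2 Isotopies and handleslides

**Lemma 5.1.** *Let $\Omega$ be a Stein $O(2)$-manifold with an exact invariant Kähler form and two invariant simply connected branes. Up to equivalence, their equivariant Floer theory is unchanged by:*

1. *passing to an invariant union of components of $\{\psi<c\}$ containing both branes, where $\psi$ is invariant, continuous and plurisubharmonic;*
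2. *small smooth deformations of all these data on a sufficiently large sublevel set of an invariant strictly plurisubharmonic exhaustion $\varphi$.*

*In particular, it is independent of the adapted form.*

*Proof.* For (1), choose all perturbations in a compact subset of the smaller manifold. The maximum principle for $\psi$ keeps every strip in that manifold.

For (2), the equivariant Moser argument makes the symplectic form constant on a compact sublevel set. The branes then move by exact isotopies, whose Hamiltonians can be averaged. So [HLS, §3.7] applies to them.

To compare the complex structures, interpolate equivariantly from $I_0$ on $\{\varphi\le c\}$ to $I_t$ on $\{\varphi\ge c+1\}$. For small $t$, the function $\varphi$ remains strictly plurisubharmonic for the interpolation. With perturbations supported in $\{\varphi<c\}$, all strips stay there, so the same data compute both theories.

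Finally, adapted forms constitute a convex set, so (1) and (2) give the last assertion. ∎

The same argument identifies ordinary Floer products. Thus (K2) and (K3) hold for every adapted form.

To apply the lemma to isotopies, we need adapted forms in local smooth families. Let $\Phi$ be the sum of $|x|^2$ over the points $x\in S_p\subset\mathbb C^3$ of a subscheme, with multiplicity. It is continuous and plurisubharmonic. Off the diagonal, it is a potential for the product form, for which every $K_A$ is Lagrangian.

Let $\varphi$ be the squared norm in an equivariant affine embedding of the family of varieties $\mathcal Y_n$. Take a cutoff $\kappa$, equal to $1$ near the branes and compactly supported off the diagonal. For small $\varepsilon>0$, the function $\Phi+\varepsilon(1-\kappa)\varphi$ is strictly plurisubharmonic. Smooth it away from the branes by Richberg's theorem, and average it.

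When the diagram moves slightly, identify large compact subsets of the varieties equivariantly. Add $\Phi_t-\Phi_0$, cut off invariantly outside a neighbourhood of the branes, to this potential. This gives the required family on a large sublevel set. Lemma 5.1 now proves isotopy invariance.

Handleslide invariance follows from (K2) and Theorem 2(c),(d).

### 5.3 Adding an unknot

**Lemma 5.2.** *Let $\zeta$ be an arc in the unbounded complementary region of $(A,B)$. The theory of $(A\cup\zeta,B\cup\zeta)$ is equivalent to a direct sum of two shifted copies of the theory of $(A,B)$, each with one of its two choices of $\iota$. On ordinary Floer cohomology, this decomposition is the Künneth isomorphism with $HF(K_A,K_B)\otimes H^*(S^2)$, linear over $H^*(K_A\times\Sigma_\zeta)$.*

*Proof.* Enclose $A\cup B$ and $\zeta$ in disjoint closed discs. Let $\lambda$ be the Green function of their complement with pole at infinity, extended by zero. For small $c>0$, the set $\{\lambda<c\}$ consists of two open discs $U',U''$. The function $\max_j\lambda(z_j)$ is continuous and plurisubharmonic on $\mathcal Y_{n+1}$. By Lemma 5.1(1), we may restrict to the subschemes with $n$ points over $U'$ and one over $U''$.

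Write $p=p'p''$, with the roots of $p'$ in $U'$ and those of $p''$ in $U''$. Divide $(u,v)$ by $\sqrt{p''}$ over $U'$, and by $\sqrt{p'}$ over $U''$. This equivariantly identifies our open set with the corresponding open set in $\mathcal Y_n\times\mathcal Y_1$, and preserves the spheres. By Lemma 5.1, we may therefore work in $\mathcal Y_n\times\mathcal Y_1$ with the product form.

On the second factor, use the complex structure $I$ and a small invariant Hamiltonian extending the height function of $\Sigma_\zeta$. There are two generators, the poles. Both are fixed by $O(2)$, and their degrees are $0$ and $2$. On the first factor, use a generic coherent family from [HLS].

To obtain compact support, cut off the sum of the Hamiltonians away from the moving Lagrangians. Also contract the first almost complex structure equivariantly to $I$ when the second coordinate is large. The second component of a strip remains holomorphic, so the maximum principle keeps it away from this cutoff.

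By action, that component is either constant and regular, or has index $2$. In the latter case, a rigid strip would have a first component of negative expected dimension, which is impossible. So the product data are generic in the sense of [HLS], and the diagram splits according to the two poles.

Each summand inherits an $O(2)$-orientation system whose underlying ordinary orientation is given by the spin structures. Two such systems differ by a multiplicative sign on twisted homotopy classes that is trivial on untwisted classes. The path space is connected, so this sign depends only on the group element. It is therefore $1$ or $\det$, and these are the two choices of $\iota$. Linearity on ordinary cohomology is the usual Künneth theorem. ∎

### 5.4 Stabilization

We follow the strategy of [HLS2], which combines a Künneth theorem with the skein triangle. Use the notation of (K1) and (K3).

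Sliding arcs of $A^+$ and $B^+$ over $\zeta$ puts $\zeta$ in the unbounded region, and changes $(A,B)$ by an isotopy. So Lemma 5.2 gives an equivariant map $j$ from the theory of $(A,B)$ to that of $(A^+,B^+)$. On ordinary cohomology, $j(x)=x\otimes1$.

The diagram $(B^+,B')$ presents an $n$-component unlink. By (K2), its integral Floer cohomology is a shift of $H^*((S^2)^n)$. Let $\alpha_0$ generate its lowest degree, and shift that degree to zero. Lemma 3.2 and Theorem 2(d) give, for a suitable $\iota$, an equivariant map $m$ from the theory of $(A^+,B^+)$ to that of $(A^+,B')$. On ordinary cohomology, $m$ is multiplication by $\alpha_0$.

We claim that $mj$ is an equivalence. Since ordinary Floer complexes are finite and free, it suffices to check that $mj$ is bijective on ordinary cohomology over each prime field.

**The map $m$ is onto.** Take $E=A^+$ or $E=B^+$. The half-twist about $\zeta$ preserves $E$, so $(E,B')$ and $(E,B'')$ are isotopic diagrams. Let $r$ be the dimension of their Floer cohomology. By (K2) and Lemma 5.2, the dimension for $(E,B^+)$ is $2r$. Exactness in (K3) forces multiplication by $\alpha$ to be onto.

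For $E=B^+$, its source is $H^*(K_{B^+})$. So $\alpha$ is nonzero and has lowest degree, which makes it a nonzero multiple of $\alpha_0$. Taking $E=A^+$ shows that $m$ is onto. Compare [W, §5.4].

**The maps $m$ and $mj$ have the same image.** For the stabilized surface, $H_2(S_p)$ is the lattice of integer combinations of the roots with coefficient sum zero. The sphere over an arc represents, up to sign, the difference of its endpoints.

Let $c\in H^2(S_p)$ add the coefficients of the two endpoints of one of the new arcs of $B'$. It vanishes on every sphere of $B'$ and equals $\pm1$ on $\Sigma_\zeta$. Summing $c$ over the factors gives a class on the symmetric product. Let $\xi\in H^2(\mathcal Y_{n+1})$ be its pullback. Then $\xi|_{K_{B'}}=0$.

An ambient class acts on Floer cohomology through its restriction to either Lagrangian, and this action commutes with products. Therefore $m\circ\xi=0$. Under Lemma 5.2,
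$$\xi(x\otimes1)=\xi'x\otimes1\pm x\otimes\eta,$$
where $\eta$ generates $H^2(S^2)$ and $\xi'\in H^2(K_A)$. It follows that
$$m(x\otimes\eta)=\mp\,mj(\xi'x).$$

Thus $mj$ is onto. Its source and target have the same dimension by (K2), so it is bijective. This proves stabilization invariance. With (K1) and §5.2, it proves Theorem 3. ∎
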